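\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large {\bf Exact Formation of Spherical Black Holes in All Dimensions $D\ge4$}}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

We study Einstein gravity with one minimally coupled scalar in any dimension $D\ge 4$. For a three-parameter family of potentials we construct an exact spherically symmetric solution that starts from the Minkowski, AdS or dS vacuum and collapses to a static hairy black hole of finite mass. The solution of Zhang and L\"u is the case $D=4$. In higher dimensions the earlier examples were planar and asymptotically AdS. Our metric joins the vacuum with $C^{D-3}$ regularity, and for $D\ge5$ the energy-momentum tensor is continuous at the wave front. We find the exact range of the cosmological constant in which a black hole forms. Throughout this range we prove that no observer sees the singularity, that the apparent horizon is spacelike and growing, and that the event horizon begins at a regular point. We also prove that no potential admits any other spherical collapse to a static black hole in which the scalar is a strictly monotonic function of $R/a(u)$ with a finite value at infinity, where $R$ is the area radius and $u$ the advanced time. For $D>4$ the couplings fix the final mass. A limit of the solution extends the higher-dimensional Roberts spacetimes to (A)dS.

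\newpage

{\bf Introduction}: Exact descriptions of a black hole in the process of forming are scarce. The Vaidya metric \cite{Vaidya} is supported by null dust with a freely prescribed profile. The Roberts solution \cite{Roberts}, extended to higher dimensions by Soda and Hirata \cite{Soda} and by Frolov \cite{Frolov}, is supported by a fundamental scalar, but it is self-similar and its mass grows without bound. Zhang and L\"u \cite{ZL} showed that in four dimensions the potential of Zloshchastiev \cite{Zlosh} allows an exact collapse from an (A)dS or flat vacuum to a static black hole. They later analyzed the causal structure of the flat case \cite{ZL2} and added electric charges \cite{LZ}.

Both holography and higher-dimensional gravity call for such solutions beyond $D=4$. Three-dimensional analogues appeared in \cite{3D}. For general $D$, Fan and L\"u \cite{FL} and Fan and Chen \cite{FC} obtained the formation of planar AdS black holes, and the horizons of such solutions were examined in \cite{FCL}. These works take a static solution and turn its scalar charge into a function $a(u)$ of the advanced time. Static spherical hairy black holes are known in every dimension \cite{FLW}. However, when Huang, Fan and L\"u \cite{HFL} applied the method to a large family of profiles, they found spherical dynamical solutions only for $D=4$. To our knowledge, no exact scalar collapse to a static black hole has been found for $D>4$ with a spherical horizon, or with flat or dS asymptotics.

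In this paper, we construct such solutions for all $D\ge4$. We keep the ansatz of \cite{ZL,LZ,FL} and the practice of deriving the potential from the profile, but we take the profile from the self-similar solutions of \cite{Soda,Frolov}. The new observation is that their linear scale factor can be replaced by a hyperbolic tangent in any dimension, with a potential as the only cost. We give the theory and the local solution, and then determine the static limit and the global structure. Finally we solve the field equations for an arbitrary profile and potential, which shows that our family contains every spherical collapse to a static black hole that this method can produce.

\medskip
{\bf The theory}: We set $n=D-2\ge2$ and consider
\be
{\cal L}=\sqrt{-g}\,\big({\cal R}-\tfrac12(\partial\phi)^2-V(\phi)\big)\,.\label{lag}
\ee
The potential has three parameters: $g^2$, which may have either sign or vanish, $\alpha^2>0$, and a number
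\be
\kappa<\kappa_*\equiv n\,(n-1)^{(1-n)/n}\,.\label{kstar}
\ee
Since $\kappa_*$ is the minimum of $z^{-1}+z^{n-1}$ for $z>0$, the function
\be
p(z)=\sqrt{1-\kappa z+z^n}
\ee
is positive for $z\ge0$. With $C=\sqrt{n(n-1)/2}$, we define
\be
\phi=C\int_0^z\frac{s^{n/2-1}ds}{p(s)}\,,\qquad
x=\int_0^z\frac{ds}{p(s)}\,,\qquad
E=\exp\int_0^z\Big(1-\frac1{p(s)}\Big)\frac{ds}{s}\,.\label{quad}
\ee
The map $z\mapsto\phi$ is an increasing bijection of $[0,\infty)$, so $z,p,x,E$ are functions of $\phi\ge0$. The potential is
\be
V=-\frac{n}{4E}\Big\{(g^2+\alpha^2x)\big[(n+1)(1+p)^2-(n-1)z^n\big]-2(n+1)\alpha^2z(1+p)\Big\}\,,\label{pot}
\ee
and its derivative is
\be
\frac{dV}{d\phi}=\frac{Cz^{n/2}}{2E}\Big[(n+2)\alpha^2z-(g^2+\alpha^2x)(n+2p)\Big]\,.\label{dpot}
\ee
Near $\phi=0$, the ratio $\phi^{-1}dV/d\phi$ is an analytic function of $\phi^{2/n}$, and
\be
V=-(D-1)(D-2)g^2-\tfrac18D(D-2)g^2\phi^2+o(\phi^2)\,.
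\ee
Thus $\phi=0$ is an AdS, flat or dS vacuum for $g^2>0$, $g^2=0$ or $g^2<0$, and the scalar has the conformal mass. Only $\phi\ge0$ will occur in our solution. Extending $V$ as an even function gives a $C^2$ potential on the whole line.

\medskip
{\bf The local solution}: Let $d\Omega^2_{n,k}$ be an $n$-dimensional Einstein metric with Ricci curvature $(n-1)k$, where $k=0,\pm1$. The theory admits the solution
\be
\begin{gathered}
ds^2=2\,du\,dr-H\,du^2+R^2d\Omega_{n,k}^2\,,\qquad H=(g^2+\alpha^2x)R^2-\alpha^2a\,r\,,\\
r=a\,\frac{E}{z}\,,\qquad R=a\,\frac{\sqrt E}{z}\,,\qquad a=q\tanh(\tfrac12\alpha^2q\,u)\,,
\end{gathered}\label{sol}
\ee
for $u>0$, with $\phi$ given by (\ref{quad}). The constant $q>0$ is subject to
\be
\kappa\,\alpha^2q^2=4k\,.\label{qk}
\ee
Spherical symmetry therefore corresponds to $0<\kappa<\kappa_*$.

To verify the solution, consider the more general ansatz
\be
ds^2=2a(u)\,du\,dy-F(u,y)\,du^2+a(u)^2\rho(y)^2d\Omega^2_{n,k}\,,\qquad\phi=\phi(y)\,,\label{ans}
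\ee
so that $r=ay$, $R=a\rho$ and $H=F+2\dot ay$. Dots and primes denote $\partial_u$ and $\partial_y$. The radial null directions are $\partial_y$ and
\be
\ell=a\,\partial_u+\tfrac12F\,\partial_y\,,\qquad\nabla_\ell\,\ell=(2\dot a+\tfrac12F')\,\ell\,.\label{ell}
\ee
The Einstein equations are $R_{\mu\nu}=\frac12\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu}/n$. Contracting twice with a radial null vector $v$ gives $v^av^b\nabla_a\nabla_bR=-R\,(v\phi)^2/(2n)$. The angular components give $\Box_2R^n=n(n-1)kR^{n-2}-R^nV$, where $\Box_2$ is the wave operator of the $(u,y)$ metric. Taking $v=\partial_y$, the angular equation and $v=\ell$ in turn, we obtain
\begin{gather}
\phi'^2=-2n\rho''/\rho\,,\label{e1}\\
\big(F(\rho^n)'\big)'+2n\dot a\,(\rho^n)'=n(n-1)k\rho^{n-2}-a^2\rho^nV\,,\label{e2}\\
a\rho'\dot F-\dot a\rho F'+2(a\ddot a-\dot a^2)\rho=0\,.\label{e3}
\end{gather}
In (\ref{e3}) the terms quadratic in $F$ have cancelled because of (\ref{e1}).

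These three equations imply all the others when $\dot a\phi'\ne0$. Indeed, they state that the $(u,y)$ block of $G_{\mu\nu}-T_{\mu\nu}$ vanishes. If the angular block is $e\,g_{ij}$, the Bianchi identity becomes $2ne\,dR/R=(\Box\phi-dV/d\phi)\,d\phi$. The forms $dR$ and $d\phi$ are independent, so both coefficients vanish.

For (\ref{sol}) we have $y=E/z$ and $\rho^2=y/z$. Differentiating (\ref{quad}) gives
\be
z'=-\frac{zp}{y}\,,\quad x'=-\frac1{\rho^2}\,,\quad\phi'=-\frac{Cz^{n/2}}{y}\,,\quad
\frac{\rho'}{\rho}=\frac{1+p}{2y}\,,\quad\frac{\rho''}{\rho}=-\frac{(n-1)z^n}{4y^2}\,.\label{der}
\ee
Equation (\ref{e1}) follows at once, and so do the identities
\be
\rho\rho'-y\rho'^2=\tfrac14(\kappa-z^{n-1})\,,\qquad
(n-1)(\rho\rho'-y\rho'^2)-y\rho\rho''=\tfrac14(n-1)\kappa\,.\label{seed}
\ee
Writing $G=g^2+\alpha^2x$, we also have
\be
\dot a=\tfrac12\alpha^2(q^2-a^2)\,,\qquad F=a^2G\rho^2-\alpha^2q^2y\,.\label{F}
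\ee
The left side of (\ref{e3}), divided by $\dot a\rho$, is then
\[
2a^2G\rho\rho'-\big(2a^2G\rho\rho'-\alpha^2a^2-\alpha^2q^2\big)-2\alpha^2a^2-\alpha^2(q^2-a^2)=0\,.
\]
Equation (\ref{e2}) contains only the powers $a^0$ and $a^2$. The $a^0$ part is the second identity in (\ref{seed}), combined with (\ref{qk}). The $a^2$ part is
\be
V=n(n+1)\alpha^2\rho'/\rho-nG\big[(n+1)\rho'^2+\rho\rho''\big]\,,\label{Vrho}
\ee
which equals (\ref{pot}) by (\ref{der}). This completes the verification.

In $D=4$ the integrals are elementary:
\[
x=\phi\,,\qquad \sqrt E=\cosh\tfrac12\phi-\tfrac12\kappa\sinh\tfrac12\phi\,,\qquad z=2\sqrt E\,\sinh\tfrac12\phi\,.
\]
The potential becomes $V=-2(g^2+\alpha^2\phi)(\cosh\phi+2)+6\alpha^2\sinh\phi$, and in the radial coordinate $r+\frac14(\kappa-2)a$ we recover the solution of \cite{ZL}. Here $\kappa$ drops out of $V$, which is why $q$ is a free constant in four dimensions. For $k=\kappa=0$ and any $D$, we recover the planar solution with $a\propto\tanh$ in \cite{FC}.

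In $D=5$ and $D=6$ the integrals are elliptic. For example, the five-dimensional metric is given by
\be
z=4\wp(x_\infty-x)\,,\qquad
\frac ra=\frac{\sigma(2x_\infty-x)}{\sigma(2x_\infty)\,\sigma(x)}\,e^{2\zeta(x_\infty)x}\,,\qquad R^2=\frac{a\,r}{z}\,.
\ee
Here $x_\infty=\int_0^\infty dz/p$, and the Weierstrass functions $\wp,\zeta,\sigma$ have invariants $(\kappa/4,-1/16)$. These formulas integrate $dz/dx=p$ and $d\log y/dx=-1/z$, the latter by the addition theorem for $\zeta$.

\medskip
{\bf Static hairy black holes}: As $u\to\infty$ we have $a\to q$. With $dt=du-dr/f$, the limiting metric is
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+R^2d\Omega^2_{n,k}\,,\qquad f=-\alpha^2R^2N\,,\qquad N\equiv z-x-\frac{g^2}{\alpha^2}\,.\label{static}
\ee
Infinity is at $z=x=0$, and $R$ decreases to zero as $z\to\infty$. The horizons are the zeros of $N$. Note that $dN/dx=p-1$ and that $N\to+\infty$ as $z\to\infty$.

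For $k=0,-1$ we have $p>1$ for $z>0$, so there is one horizon if $g^2>0$ and none otherwise. For $k=1$, the sign of $p-1$ changes from negative to positive at $z_1=\kappa^{1/(n-1)}$. Hence $N$ has a single minimum, at $x_1=x(z_1)$. A non-degenerate black hole horizon exists if and only if
\be
g^2>-\alpha^2\delta\,,\qquad\delta\equiv\int_0^{z_1}\Big(\frac1p-1\Big)dz>0\,.\label{range}
\ee
This range includes all the flat and AdS cases. In $D=4$ one finds $\delta=\log\frac{2+\kappa}{2-\kappa}-\kappa$.

The black hole horizon is the unique zero $x_h>x_1$. Its temperature is $\alpha^2q\,(p_h-1)/(4\pi)$, where $p_h>1$ is the value of $p$ there. For $g^2<0$ there is also a cosmological horizon at $x_c<x_1$, and the two merge when (\ref{range}) is saturated. For $g^2\ge0$ we put $x_c=0$. In every case the static region, where $N<0$, is $x_c<x<x_h$.

\medskip
{\bf Time evolution and singularity}: With $R$ as the radial coordinate, the metric is
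\be
ds^2=2h\,du\,dR-\tilde H\,du^2+R^2d\Omega^2_{n,k}\,,\qquad h=1/\rho'\,,\qquad\tilde H=F+2\dot a\rho h\,.\label{lum}
\ee
From (\ref{der}) and (\ref{F}) we find
\be
\frac{\tilde H}{\alpha^2R^2}=\Big(\frac{q^2}{a^2}-1\Big)K-N\,,\qquad K\equiv\frac1{\rho\rho'}-z=z\,\frac{1-p}{1+p}\,,\label{Ht}
\ee
together with
\be
\frac{dK}{dx}=1-p-\Psi\,,\qquad\Psi\equiv\frac{d\log h}{d\log\rho}=\frac{(n-1)z^n}{(1+p)^2}\,.\label{dK}
\ee
Using also the first identity in (\ref{seed}), we can write
\[
\tilde H=g^2R^2+h^2\big(k-\tfrac14\alpha^2q^2z^{n-1}\big)+\alpha^2R^2\int_0^x\Psi\,dx\,.
\]
At large $R$ we have $z=a/R+{\cal O}(R^{-2})$. Therefore, uniformly in $u$,
\be
h=1+{\cal O}(R^{-n})\,,\qquad\tilde H=g^2R^2+k-\frac{16\pi M(u)}{n\,\omega\,R^{n-1}}+{\cal O}(R^{-n})\,,\label{asym}
\ee
where $\omega$ is the volume of $d\Omega^2_{n,k}$. The Vaidya mass, defined as in \cite{ZL}, is
\be
M(u)=\frac{M_0}{2}\Big(\frac aq\Big)^{n-1}\Big[n+1-(n-1)\frac{a^2}{q^2}\Big]\,,\qquad
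M_0=\frac{n\,\omega\,\alpha^2q^{n+1}}{32\pi(n+1)}\,.
\ee
It increases strictly from $0$ to $M_0$. The fields relax as $e^{-u/u_0}$, with $u_0=1/(\alpha^2q)\propto(\alpha^{2n}M_0)^{-1/(n+1)}$.

For the rest of this section we take the round sphere and assume (\ref{range}). We treat in turn the wave front, the singularity and the two horizons.

{\it The metric joins the vacuum at $u=0$ with $C^{D-3}$ regularity.} For $u<0$ we keep the same function $a(u)$ and set
\be
\phi=0\,,\qquad R=r+\tfrac14\kappa a\,,\qquad H=g^2R^2+a^2/q^2\,.\label{vac}
\ee
By (\ref{qk}) and (\ref{F}), this is the vacuum metric $2\,du\,dR-(1+g^2R^2)du^2+R^2d\Omega^2_{n,1}$.

For small $u>0$ at fixed $r>0$, the variable $z$ is an analytic function of $1/y=a/r$. From $\rho/y=E^{-1/2}$ and (\ref{der}) we get $\rho=y+\frac14\kappa+{\cal O}(y^{1-n})$ and $x=1/\rho+{\cal O}(y^{-n-1})$. Hence $R$ and $H$ differ from the expressions (\ref{vac}) by $u^n$ times analytic functions, and $\phi$ is $u^{n/2}$ times an analytic function. The joined metric is thus $C^{D-3}$, and $\phi$ is $C^j$ for every integer $j<n/2$.

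In $D=4$ the component $T_{uu}$ jumps at the front, as found in \cite{ZL}. For $D\ge5$ the curvature and $T_{\mu\nu}$ are continuous there, and the scalar equation holds in the weak sense. For $D\ge7$ all fields are $C^2$, so the solution is classical everywhere.

When $g=0$, consider the slice $u=R+t_0$ with $t_0$ large and negative. Its metric is $(2h-\tilde H)dR^2+R^2d\Omega^2_{n,1}$. It is a flat hyperplane for $R<|t_0|$, and outside this ball $h$ and $\tilde H$ are close to $1$ by (\ref{asym}). The collapse therefore starts from complete, asymptotically flat data on $\mathbb R^{D-1}$ with a regular centre and no trapped symmetry spheres.

{\it The singularity is spacelike and cannot be seen from any point.} As $z\to\infty$, the first equation in (\ref{der}) shows that $y$ decreases to a limit $y_0>0$. Then $R\to0$ and $F\to-\alpha^2q^2y_0<0$, so the boundary $y=y_0$ is spacelike. Moreover $(\partial\phi)^2=F\phi'^2/a^2$ diverges like $-z^n$, while $V={\cal O}(z^{n-1}\log z)$. The Ricci scalar $\frac12(\partial\phi)^2+DV/n$ therefore diverges.

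In $u>0$, any future-directed causal curve obeys $du\ge0$ and $2\,dr\le H\,du$. The second inequality has the two equivalent forms
\begin{gather}
dx\ge X\,du\,,\qquad X\equiv\frac{\alpha^2}{2a}\big[(q^2-a^2)z+a^2N\big]\,,\label{c1}\\
d\log r\le\Big[\frac{g^2r}{2E}+\frac{\alpha^2a}{2}\Big(\frac xz-1\Big)\Big]du\,.\label{c2}
\end{gather}
Equality holds for outgoing radial light rays. Since $X>0$ for $x\ge x_h$, the causal past of a point $(\bar u,\bar x)$ lies in $x\le\max(\bar x,x_h)$.

The functions $1/E$ and $x/z$ are bounded on $0<z<\infty$. So (\ref{c2}) implies $d\log[r/(1+r)]\le c_0\,du$ for some constant $c_0$. It follows that $r$, and with it $R=r/\sqrt E$, is bounded away from zero in the part of that causal past with $u>0$. The causal past thus approaches neither the singularity nor its first point $u=R=0$. In particular, there is not even a locally naked singularity.

{\it There is exactly one apparent horizon in $x>x_c$, and it is spacelike and growing.} The outgoing expansion is proportional to $\Theta\equiv\ell R=a\tilde H/(2h)$. For $x_c<x\le x_1$ we have $K\ge0$ and $N<0$, so (\ref{Ht}) is positive. For $x>x_1$ it has a negative $x$-derivative by (\ref{dK}), and it is negative at $x_h$. For each $u>0$ it therefore has a single, simple zero $x_A(u)\in(x_1,x_h)$, and $x_A\to x_h$ as $a\to q$.

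At this zero $\Theta'>0$ and $F=-2\dot a\rho h\ne0$. The $\ell\ell$ Einstein equation then gives $\ell\Theta=-R\,(\ell\phi)^2/(2n)<0$. The tangent to the apparent horizon is thus $\ell+s\,\partial_y$ with $s=-\ell\Theta/\Theta'>0$. Its squared norm is $2a^2s>0$, and the derivative of $R$ along it is $sa\rho'>0$.

{\it The event horizon encloses the apparent horizon and begins at a regular point.} As $u\to\infty$, the function $X$ converges to $\frac12\alpha^2qN$, together with its $x$-derivative, uniformly on compact intervals. Fix $x_*\in(x_c,x_h)$. After some time $u_*$, outgoing rays cross both ends of $[x_*,x_h]$ transversally and away from the interval. The initial values at $u_*$ that exit through the two ends form disjoint, non-empty, relatively open sets. Some ray $x_E(u)$ must therefore stay inside forever.

Any such ray tends to $x_h$, because on each compact subset of $(x_c,x_h)$ the function $X$ is eventually below a negative constant. There is only one such ray, because $\partial_xX>0$ near $x_h$ at late times, so that two of them would separate. Rays with $x<x_E$ escape to infinity or to the cosmological horizon. Rays with $x>x_E$ enter $x>x_h$. They then reach the singularity at finite $u$, since $X\ge\frac12\alpha^2aN$ and $\int^\infty dz/(pN)$ converges. By (\ref{c1}) no other causal curve escapes from $x>x_E$ either. Hence $x_E$ is the event horizon.

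Along $x_E$ the coefficient $2\dot a+\frac12F'$ in (\ref{ell}) has a positive limit, so the affine parameter is unbounded to the future. The $\ell\ell$ equation makes $R$ a concave function of this parameter. Since $R$ stays positive, $\Theta\ge0$. If $\Theta$ vanished once it would vanish ever after, which is impossible because the apparent horizon is spacelike. Thus $\Theta>0$ and $x_E<x_A$.

Towards the past, $R$ decreases along $x_E$ but stays away from zero for $u>0$, as shown above. The ray therefore meets $u=0$ at a finite $R>0$, and by concavity it is still expanding there. In the vacuum region it obeys $dR/du=\frac12(1+g^2R^2)>0$, and so it traces back to the regular centre at a finite $u<0$.

\medskip
{\bf Generalized Roberts solution}: Let $\alpha\to0$ with $c=\frac12\alpha^2q^2$ fixed. Then $a=cu$, $\kappa=2k/c$ and
\be
ds^2=2\,du\,dr-g^2R^2du^2+R^2d\Omega^2_{n,k}\,,\qquad R=c\,u\,\rho\Big(\frac{r}{c\,u}\Big)\,.\label{rob}
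\ee
By (\ref{e1}) and (\ref{Vrho}), the remaining potential comes from a superpotential:
\be
V=g^2\Big[2n^2\Big(\frac{d{\cal W}}{d\phi}\Big)^2-n(n+1){\cal W}^2\Big]\,,\qquad{\cal W}=\rho'=\frac{1+p}{2\sqrt E}\,.
\ee
For $g=0$ and $k=1$, (\ref{rob}) is the supercritical self-similar solution of \cite{Soda,Frolov}. Up to normalization, the profile equations (\ref{seed}) and the threshold $\kappa_*$ are those of \cite{Frolov}. For $g^2\ne0$, (\ref{rob}) carries the (A)dS Roberts solution of \cite{ZL} over to all dimensions.

\medskip
{\bf Uniqueness}: We now allow an arbitrary potential. Consider a smooth solution with metric $2h\,du\,dR-\tilde Hdu^2+R^2d\Omega^2_{n,k}$ in which $\phi$ depends only on $\rho=R/a(u)$. We assume that $\dot a\ne0$, that $d\phi/d\rho\ne0$, and that $\phi$ has a finite limit as $\rho\to\infty$. Write $\vartheta=\rho\,\partial_\rho$. The $RR$ Einstein equation is
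\be
\vartheta\log h=\frac{(\vartheta\phi)^2}{2n}\equiv\frac1{\chi(\rho)}\,.
\ee
We can thus choose the coordinate $u$ so that $h=h(\rho)>0$, and $y=\int h\,d\rho$ then brings the solution to the form (\ref{ans}). We shall prove the following statement.

{\it For $k\ne0$, every such solution obeys $\dot a=c-\lambda a^2$ with constant $c$ and $\lambda$. If $a$ tends to a positive constant as $u\to\infty$, the solution and its potential are (\ref{sol}) and (\ref{pot}), up to constant rescalings of $u$ and $a$ and the change $\phi\to\pm\phi+{\rm const}$. The only exceptions are the continuations of these formulas to $k=1$, $\kappa\ge\kappa_*$, whose static limits have no black hole horizon.}

Use $a$ as the time variable, and put $\theta=a\,\partial_a$ and $b(a)=\dot a$. Integrating (\ref{e2}) once gives
\be
F=h\rho^{1-n}\big[kW-2b\rho^n-m(a)+a^2U(\rho)\big]\,,\qquad\vartheta W=(n-1)\rho^{n-1}h\,,\label{Fgen}
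\ee
where $m$ is a function of integration and $U=-\frac1n\int\rho^nV\,dy$. Equation (\ref{e3}) reads $(\theta-\vartheta)F+2\rho h(\theta-1)b=0$. Substituting (\ref{Fgen}), we find
\be
2b\rho^n+m-\chi\,(\theta+n-1)m+kQ(\rho)+a^2\tilde U(\rho)=0\,,\label{master}
\ee
where $\tilde U$ collects the terms containing $U$, and
\[
Q=\big[(n-1)\chi-1\big]W-(n-1)\chi\rho^{n-1}h\,.
\]
The operator $L=\theta(\theta-2)$ removes the last two terms of (\ref{master}) and leaves
\be
2\rho^nLb+Lm=\chi\,(\theta+n-1)Lm\,.\label{Leq}
\ee

Suppose that $(\theta+n-1)Lm\ne0$ for some value of $a$. Then $\chi=A\rho^n+B$ with constant $A$ and $B$. We have $A\ne0$, since otherwise $\phi$ would be linear in $\log\rho$. Applying $\theta-2$ to (\ref{master}) shows that $kQ$ is a linear combination of $1$ and $\rho^n$. On the other hand, differentiating $Q$ gives
\begin{align}
\rho^{-n}\vartheta Q&=(n-1)\big[nA(W-\rho^{n-1}h)-2h/\rho\big]\,,\label{Q1}\\
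\vartheta\big(\rho^{-n}\vartheta Q\big)&=-\frac{(n-1)h}{\chi\rho}\big[(n-2)A\rho^n+2(1-B)\big]\,.\label{Q2}
\end{align}
For $k\neq0$ the last expression must vanish, which forces $n=2$ and $B=1$. In that case the right side of (\ref{Q1}) is constant and equals $2Q/\rho^2$, so $Q\propto\rho^2$. After applying $\theta-2$ to (\ref{master}), the $\rho$-independent part now gives $Lm=0$ for all $a$. This contradicts our supposition.

The right side of (\ref{Leq}) therefore vanishes, and so $Lb=Lm=0$. This proves that $b=c-\lambda a^2$ and $F=F_0(y)+a^2F_2(y)$. Equation (\ref{e3}) splits into
\be
F_0'=-2c\,,\qquad(F_2/\rho^2)'=-2\lambda/\rho^2\,.\label{F02}
\ee
If $a\to q>0$ as $u\to\infty$, then $c=\lambda q^2$ and $\lambda\equiv\frac12\alpha^2>0$. We shift $y$ so that $F_0=-\alpha^2q^2y$, and define $\kappa$ by (\ref{qk}). Equation (\ref{e2}) then splits into (\ref{Vrho}), with $G=F_2/\rho^2$, and the second equation in (\ref{seed}).

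It remains to integrate the latter. Put $z=y/\rho^2$ and $Z=\kappa-4(\rho\rho'-y\rho'^2)$. The equation states that $(n-1)Z=-4y\rho\rho''$, which is positive for $y>0$ by (\ref{e1}). Hence
\[
Z'=-4\rho''(\rho-2y\rho')=(n-1)Z\,z'/z\,,
\]
so that $Z=\beta z^{n-1}$ with $\beta>0$. It follows that
\be
(yz'/z)^2=1-\kappa z+\beta z^n\,,\qquad y^2\phi'^2=C^2\beta z^n\,.\label{first}
\ee

Since $\rho(y)$ is concave and increasing, $\rho\to\infty$ requires $y\to\infty$. Convergence of $\phi$ makes $\int^\infty z^{n/2}dy/y$ finite, so $z$ takes arbitrarily small values. By (\ref{first}) it has no turning point at small $z$. It therefore decreases to zero, and $yz$ has a positive limit. Constant rescalings of $u$ and $a$ set this limit and $\beta$ equal to $1$. For $\kappa<\kappa_*$, equations (\ref{first}), (\ref{F02}) and (\ref{Vrho}) now give (\ref{quad}), (\ref{sol}) and (\ref{pot}), with $g^2$ arising as the integration constant in $F_2$.

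Finally, let $\kappa\ge\kappa_*$. The static limit still has the form (\ref{static}) with $x=\int_y^\infty dy/\rho^2$, and $dz/dx=2y\rho'/\rho-1$. For $y>0$, equation (\ref{first}) confines $z$ between $0$ and the first zero of the convex function $1-\kappa z+z^n$, so $|dz/dx|<1$. For $y\le0$ we have $dz/dx\le-1$. Thus $N$ decreases inwards everywhere, and there is no black hole horizon. This completes the proof.

For $A,B>0$, the case $\chi=A\rho^n+B$ is the profile $\phi\propto{\rm arcsinh}({\rm const}\cdot\rho^{-n/2})$ of the dynamical solutions in \cite{FC,HFL}. Equation (\ref{Q2}) explains why that profile supports a curved horizon only in four dimensions.

\medskip
{\bf Concluding remarks}: We have obtained exact spherical collapse from the flat, AdS or dS vacuum to a static black hole in every dimension $D\ge4$. We have also determined its causal structure, and shown that it is the only such collapse with a fixed monotonic scalar profile that is finite at infinity.

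One property of four dimensions does not persist: for $D>4$ the potential depends on $\kappa$, so that (\ref{qk}) fixes $q$. This is easily seen for $g=0$ and $k=1$. Put $\eta=(n\phi/2C)^{2/n}=z+\kappa z^2/(n+2)+{\cal O}(z^3)$. Expanding (\ref{dpot}) gives
\[
\frac{dV}{d\phi}=-\frac{n(n-2)}{16}\,\alpha^2\kappa\,\phi\,\eta^2\Big[1+\frac{n\kappa}{2(n+2)}\,\eta+{\cal O}(\eta^2)\Big]\,.
\]
The leading interaction is the conformal one, $\phi^{2D/(D-2)}$, and the first two terms determine both $\alpha^2$ and $\kappa$.

A free mass can be restored by the device of Henneaux and Teitelboim \cite{HT}. One treats $\alpha^2$ as a field and adds $\alpha^2\partial_\mu{\cal A}^\mu$ to (\ref{lag}), where ${\cal A}^\mu$ is a vector density. The two new equations make $\alpha^2$ constant and fix $\partial_\mu{\cal A}^\mu$, while the Einstein and scalar equations are unchanged. For $g^2\ge0$, a single Lagrangian then describes the formation of black holes of every mass $M_0\propto\alpha^{1-n}$.

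As in \cite{ZL}, the potential is unbounded below, and in the AdS case the energy enters through the boundary. We have not studied the stability of the final state. The five-dimensional solution may be useful as an exact model of a quench of a strongly coupled field theory on $\mathbb R\times S^3$.

\end{document}
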